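# Frustration-induced supersolids with true long-range order in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single species of lattice bosons with frustrated hopping and no inter-site interactions can form a supersolid with true long-range order. A condensate, a spontaneous checkerboard density wave and a finite superfluid stiffness coexist in the ground state in two and three dimensions, and at finite temperature in three dimensions. The result covers hard-core bosons at half filling and three-state bosons at unit filling. Frustration drives two condensates into quadrature with a third one, so that they lock to each other and interfere. We obtain the density modulation exactly in the limits of weak coupling and of large filling, and show that it remains finite in both.

## I. Introduction

A supersolid is a superfluid that spontaneously breaks translational symmetry [1]. In lattices the crystal is usually produced by a repulsion between different sites. Frustrated hopping offers a route that needs only on-site interactions. This route was proposed for the kagome lattice, from a mean-field treatment of the flat band [2], and has been explored in the dice lattice [3] and the Creutz ladder [4].

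Mishra, Greschner and Santos [5] found such a supersolid in density matrix renormalization group (DMRG) calculations for the sawtooth chain, even at unit filling. They expected supersolids in other lattices that contain both frustrated and unfrustrated plaquettes. Later studies considered related ladders [6], as well as square lattices in which frustration is combined with inter-site repulsion [7].

These results rest on numerics or on approximations. Moreover, a chain supports neither a true condensate nor a crystal at finite temperature. To our knowledge, it has not been proved that frustrated hopping and on-site interactions can sustain both long-range orders.

In this paper we give such a proof in dimensions $d=2,3$. Our lattice keeps the backbone-and-tooth structure of the sawtooth, but it has three backbone layers, and its teeth carry energy offsets that are the same in every cell. The proof builds on reflection positivity [8–10], in the form suited to bosons in a staggered potential [11]. It also uses the idea that an infrared bound can control a mean-field functional [12].

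Section II introduces the model, and Sec. III treats the decoupled layers. The main result is stated in Sec. IV, and Sec. V explains its mechanism. Section VI bounds the fluctuations, and Sec. VII completes the proof. Signatures of the phase are discussed in Sec. VIII, and we conclude in Sec. IX.

## II. Model

We consider a periodic square or cubic lattice of $V=L^d$ cells $x$, with $L\ge4$ even. Each cell has three $A$ sites, $\alpha=0,1,2$, and four $B$ sites (teeth), $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$. The Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{\alpha,\langle xy\rangle}J_\alpha\,(a^\dagger_{\alpha x}a_{\alpha y}+\text{H.c.})
-t\sum_{x,\sigma}\big[b^\dagger_{\sigma x}(2a_{0x}+\sigma_1a_{1x}+\sigma_2a_{2x})+\text{H.c.}\big]\\
&+\Delta\sum_{x,\sigma}\sigma_1\sigma_2\,n_{\sigma x}+\frac U2\sum_i(n_i-\rho)^2 ,
\end{aligned}\tag{1}
$$

where $J_0=J_1=-J_2=J>0$, $t>0$, $U\ge0$, and $i$ runs over all sites. The lattice is connected, all hoppings are real, and $H$ is invariant under every translation of the cells. Both kinds of plaquette are present. For example, $A_0B_\sigma A_1B_{\sigma'}$ is frustrated if and only if $\sigma_1\ne\sigma_1'$.

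The filling per site is $\rho\in\{\frac12,1,\frac32,\dots\}$. Each site holds at most $2\rho$ bosons, and its annihilation operator maps $|n\rangle$ to $\sqrt{n(2\rho+1-n)}\,|n-1\rangle$. For $\rho=1/2$, Model (1) is exactly a hard-core Bose-Hubbard model. For $\rho=1$ it is the particle-hole symmetric three-state model of Ref. [13].

We set $J=1$ and write $\Delta=2\rho tv$, with $v>0$ fixed. The letter $C$ denotes constants that depend only on $d$ and $v$.

Each site is a spin $(X,Y,Z)$ of length $\rho$, with annihilation operator $X-iY$ and $n=\rho+Z$. Let $Q=(\pi,\dots,\pi)$ and $(-1)^x=e^{iQ\cdot x}$. We change $a_{2x}\to(-1)^xa_{2x}$ and relabel the teeth by $s=(\sigma_1,(-1)^x\sigma_2)$. Writing $\mathbf A$ and $\mathbf B$ for the planar vectors $(X,Y)$, we obtain $H=\sum_\alpha H_\alpha+H_B+\frac U2\sum_iZ_i^2$, with

$$
H_\alpha=-2\sum_{\langle xy\rangle}\mathbf A_{\alpha x}\cdot\mathbf A_{\alpha y},\tag{2}
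$$

$$
H_B=\sum_{x,s}\big[-2t\,\mathbf B_{sx}\cdot(2\mathbf A_{0x}+s_1\mathbf A_{1x}+s_2\mathbf A_{2x})+\Delta s_1s_2(-1)^xZ_{sx}\big].\tag{3}
$$

## III. Decoupled regime

An isolated layer is the quantum XY model (2). Let $E_A$ be its ground-state energy. Let $e(h)$ be the ground-state energy per cell of $H_\alpha-h\sum_xX_{\alpha x}$ for $L\to\infty$. This function is concave, and it defines the relative condensate amplitude $m=-e'(0^+)/\rho$.

The layer is known to condense [10]. In the form given in Theorem 3.2 of Ref. [14], its ground state obeys

$$
\liminf_{L\to\infty} V^{-2}\sum_{x,y}\langle X_xX_y\rangle\ge\sqrt\gamma\,\big(\sqrt\gamma-\tilde I_d/2\big).
$$

Here $\tilde I_d<0.65$ for $d=2,3$, and $\gamma$ is the limiting nearest-neighbor correlation $\langle Y_xY_y\rangle$. A fully polarized trial state shows that $\gamma\ge\rho^2/2$.

The long-range order, summed over $X$ and $Y$, is at most $\rho^2m^2$ [15]. This also follows from Eq. (22) below. Hence

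$$
0.08\le1-0.46/\rho\le m^2\le1 .\tag{4}
$$

## IV. Supersolid phase

We work in the canonical ensemble, with $7\rho V$ bosons at temperature $T$. At $T=0$ any ground state with this particle number may be taken. In the original variables of Eq. (1), the momentum distribution and the structure factor are

$$
N_\alpha(k)=\frac1{V^2}\sum_{x,y}e^{ik\cdot(x-y)}\langle a^\dagger_{\alpha x}a_{\alpha y}\rangle,\qquad
S(k)=\frac1{V^2}\sum_{x,y}e^{ik\cdot(x-y)}\langle n^B_xn^B_y\rangle ,
$$

where $n^B_x=\sum_\sigma n_{\sigma x}$. Since $n^B_x$ includes all four teeth, a finite $S(Q)$ signals an enlarged unit cell, and not a rearrangement within the cell. We abbreviate $N_0=N_0(0)$, $N_1=N_1(0)$ and $N_2=N_2(Q)$.

Let $H_\Theta$ be the Hamiltonian with a phase $\Theta/L$ on every bond along the first axis, and let $F(\Theta)$ be its canonical free energy. The superfluid stiffness [16] is

$$
\Upsilon=\liminf_{\Theta\to0}\,\liminf_{L\to\infty}\frac{2[F(\Theta)-F(0)]}{\Theta^2L^{d-2}} .
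$$

Finally, we define

$$
D=2v\left[\frac1{\sqrt{v^2+4m^2}}-\frac1{\sqrt{v^2+8m^2}}\right].\tag{5}
$$

**Theorem.** *Let $d\in\{2,3\}$, $v>0$ and $\varepsilon>0$. Fix either (a) the filling $\rho$, or (b) the hopping $t$. There is an $\eta>0$ with the following property. Suppose that $t\le\eta$ in case (a), or that $\rho\ge1/\eta$ in case (b). Suppose also that $U\le\eta t$ and $0\le T\le\eta\rho t$, with $T=0$ if $d=2$. Then*

$$
\limsup_{L\to\infty}\left|\frac{N_\alpha}{\rho^2}-m^2\right|\le\varepsilon\quad(\alpha=0,1,2),\qquad
\limsup_{L\to\infty}\left|\frac{S(Q)}{\rho^2}-D^2\right|\le\varepsilon,\tag{6}
$$

*and*

$$
\Upsilon\ge3\rho^2(m^2-\varepsilon).\tag{7}
$$

By Eq. (4), $m$ and $D$ are bounded away from zero uniformly in $\rho$. For small $\varepsilon$ the system is therefore a supersolid. Case (a) includes hard-core bosons and unit filling. Case (b) shows that the phase exists for any ratio of the hoppings, once the filling is large enough.

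The proof also shows that the order parameters concentrate jointly near these values. The two orders thus belong to the same phase, and do not come from a mixture of a solid and a superfluid.

## V. Weak coupling limit

### A. Quadrature

Frustration does not by itself force a density wave, because the bosons may relieve it with currents. The classical sawtooth ring, with an even number of triangles, illustrates this. Its energy per triangle is the average over $j$ of

$$
2\,\mathrm{Re}\,a_j^*a_{j+1}-2t\,\mathrm{Re}\,b_j^*(a_j+a_{j+1})+\tfrac U2(|a_j|^4+|b_j|^4).
$$

Let $n_A$ and $n_B$ be the mean densities. Write the mean of $\mathrm{Re}\,a_j^*a_{j+1}$ as $n_A\cos\phi$, with $0\le\phi\le\pi$. By the Cauchy-Schwarz inequality, the energy is at least

$$
2n_A\cos\phi-4t\sqrt{n_An_B}\cos(\phi/2)+\tfrac U2(n_A^2+n_B^2).
$$

For $U>0$, equality requires a constant density on each leg. It is attained by $a_j=\sqrt{n_A}\,e^{i(-1)^j\phi/2}$ and $b_j=\sqrt{n_B}$. The modulated classical solution of Ref. [5] therefore relies on the restriction to real amplitudes. This observation does not affect the DMRG results at low filling. Model (1) is built so that currents cannot remove the modulation.

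### B. Locking of three condensates

Suppose that the layers have uniform amplitudes $\langle\mathbf A_{\alpha x}\rangle=\rho\mu_\alpha$, with $\mu_\alpha\in\mathbb R^2$. Each tooth then feels a field of strength $2t\rho|\omega_s|$, where

$$
\omega_s=(2\mu_0+s_1\mu_1+s_2\mu_2,\;v)\in\mathbb R^3 .
$$

The lowest energy of the teeth is $-2t\rho^2G(\mu)$ per cell, with $G(\mu)=\sum_s|\omega_s|$.

Without layer 0, concavity of the square root would select $\mu_1\perp\mu_2$. This is a state with currents and uniform density, as in the fully frustrated ladder [17]. Three planar vectors, however, cannot be mutually perpendicular.

**Lemma 1.** *For $|\mu_\alpha|\le m$,*

$$
G(\mu)\le G_m\equiv2\sqrt{v^2+4m^2}+2\sqrt{v^2+8m^2}.\tag{8}
$$

*Equality holds if and only if all $|\mu_\alpha|=m$ and $\mu_1=\pm\mu_2\perp\mu_0$.*

*Proof.* Since $v>0$, $G$ is strictly convex in each $\mu_\alpha$. All three lengths therefore equal $m$ at a maximum. Put

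$$
p=\mu_1\cdot\mu_2/m^2,\qquad c_\alpha=\mu_0\cdot\mu_\alpha/m^2,\qquad q=c_1^2+c_2^2,
$$

$$
\ell_1=\sqrt{v^2/m^2+4},\qquad \ell_2=\sqrt{\ell_1^2+4},\qquad y_\pm=\ell_1^2+2\pm2p\le\ell_2^2 .
$$

The four values of $|\omega_s|^2/m^2$ are $y_+\pm4(c_1+c_2)$ and $y_-\pm4(c_1-c_2)$. The binomial series gives $\sqrt{y+z}+\sqrt{y-z}\le2\sqrt y-z^2/(4y^{3/2})$. Hence

$$
G/m\le2k(p)-8q/\ell_2^3,\qquad k(p)=\sqrt{y_+}+\sqrt{y_-}.
$$

The derivative $-dk/d(p^2)=2/(k\sqrt{y_+y_-})$ is largest at $p^2=1$, where it equals $2/[\ell_1\ell_2(\ell_1+\ell_2)]$. The addition formula for the sine gives $1-p^2\le(|c_1|+|c_2|)^2\le2q$. Combining these bounds,

$$
\frac Gm\le2(\ell_1+\ell_2)-8q\,\frac{\ell_1\ell_2-4}{\ell_1\ell_2^3(\ell_1+\ell_2)} .
$$

Since $\ell_1\ell_2>4$, Eq. (8) follows, and equality requires $q=0$. Conversely, $q=0$ means $\mu_1=\pm\mu_2\perp\mu_0$, and then $G=G_m$. ∎

A translation by one cell sends $\mu_2\to-\mu_2$, so it exchanges the two families of maximizers. They are the two checkerboard crystals. We now show that quantum and thermal fluctuations do not destroy them.

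## VI. Fluctuations

For a density matrix $\Gamma$ with entropy $\mathcal S(\Gamma)$, define

$$
\mathcal F_\Theta(\Gamma)=\mathrm{Tr}\,\Gamma H_\Theta-T\mathcal S(\Gamma).
$$

Let $F_*$ be the minimum of $\mathcal F_0$ over all states, with no constraint on the particle number. We call $W(\Gamma)=\mathcal F_0(\Gamma)-F_*$ the excess free energy. Our bounds are expressed through $W$, so that they apply to both canonical and twisted states.

### A. Gaussian domination

Assign a rotation $R$ and a vector $f\in\mathbb R^2$ to each oriented layer bond. Define $H[R,f]$ by replacing each term $-2\mathbf A_x\cdot\mathbf A_y$ with

$$
|\mathbf A_x-R\mathbf A_y-f|^2-|\mathbf A_x|^2-|\mathbf A_y|^2 .
$$

A bond is called trivial if $R=1$ and $f=0$.

**Lemma 2.** *For all $\beta>0$, $\mathrm{Tr}\,e^{-\beta H[R,f]}\le\mathrm{Tr}\,e^{-\beta H}$. Moreover,*

$$
0\le F(0)-F_*\le T\ln(14\rho V+1).\tag{9}
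$$

*Proof.* We follow Refs. [8,9,11]. Choose a basis in which $X$ and $Y$ are real and $Z$ is imaginary. Cut the torus into two halves along planes that bisect bonds, and identify the halves by reflection. The reflection reverses $(-1)^x$, and complex conjugation reverses $Z$. The intra-cell terms of the two halves are thus complex conjugates, and

$$
H[R,f]=P\otimes1+1\otimes\overline{P'}+\sum_l(K_l\otimes1-1\otimes K_l')^2 .
$$

Here $P$ and $P'$ differ only in their bond data, and $K_l,K_l'$ are real symmetric matrices.

Apply the Trotter formula, and write each Gaussian factor as a Gaussian average of $e^{ikK_l}\otimes\overline{e^{ikK_l'}}$. The trace becomes an average of $\Phi\overline{\Phi'}$, where $\Phi$ is a trace built from $(P,K)$ and $\Phi'$ is the same trace built from $(P',K')$. By the Cauchy-Schwarz inequality, the partition function is at most the geometric mean of two others. In each of these, the bond data of one half are mirrored onto the other half, and all cut bonds are trivial.

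Consider the finitely many assignments that use the given bond data, their reversals and the trivial data. Among those that maximize the partition function, choose one with the fewest nontrivial bonds. If it has such a bond, cut through it. Both mirrored assignments are then maximizers, and one of them has fewer nontrivial bonds. This contradiction proves the first claim.

For the second claim, note that $e^{i\theta Z}$ is real. The same expansion therefore writes $\mathrm{Tr}\,e^{i\theta\sum_iZ_i}e^{-\beta H}$ as a limit of averages of squared moduli, so this function of $\theta$ is nonnegative. Its Fourier coefficients are the $14\rho V+1$ canonical partition functions. The largest is thus the zeroth, which has $\sum_iZ_i=0$, that is, filling $\rho$. This gives Eq. (9). The case $T=0$ follows from $\beta\to\infty$. ∎

By the Gibbs variational principle, every state obeys $\mathrm{Tr}\,\Gamma H[R,f]-T\mathcal S(\Gamma)\ge F_*$. In particular, $\mathcal F_\Theta(\Gamma)\ge F_*$ for every $\Theta$. Two further choices of bond data give inequalities of the form

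$$
\mathcal F_\Theta(\Gamma)-F_*\ge\sum_j\lambda_j\big(2y_j\langle X_j\rangle_\Gamma-y_j^2\big)\quad\text{for all }\Gamma\text{ and all real }y_j .\tag{10}
$$

**(i) Modes of one layer, with $\Theta=0$.** Let $\varphi_j$ be real orthonormal eigenfunctions of the lattice Laplacian, with eigenvalues $\lambda_j=2\sum_\nu(1-\cos k_\nu)$. Put $X_j=\sum_x\varphi_j(x)X_{\alpha x}$. In layer $\alpha$ take $f=\sum_jy_j[\varphi_j(x)-\varphi_j(x')]\,\mathbf e_X$ on the bond $xx'$. Expanding the squares gives Eq. (10).

**(ii) The three uniform modes, with any $\Theta$.** Put $X_j=V^{-1/2}\sum_xX_{jx}$ for $j=0,1,2$. On the bonds along the first axis, let $R$ be the rotation that implements the twist, and take $f=y_jV^{-1/2}(1-R)\mathbf e_X$ in layer $j$. Since $(1-R)^{\mathsf T}(1-R)=2-2\cos(\Theta/L)$, Eq. (10) holds with $\lambda_j=2-2\cos(\Theta/L)$.

### B. Infrared bound

To bound $g_j=\langle X_j^2\rangle_\Gamma$, we measure the commuting operators $X_j$ with finite resolution and choose $y$ according to the outcome. A different use of measurements to deduce order from energy bounds appears in Ref. [18].

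**Lemma 3.** *In either case above, for any subset of the modes and any $\tau_j>0$,*

$$
\mathcal F_\Theta(\Gamma)-F_*\ge\sum_j\left[\lambda_j(g_j-\tau_j)-\frac c{8\tau_j}-\frac T2\ln\Big(1+\frac{g_j}{\tau_j}\Big)\right],\tag{11}
$$

*where $c=C\rho^2(1+t+U)$.*

*Proof.* Define

$$
M_y=\prod_j(2\pi\tau_j)^{-1/4}e^{-(y_j-X_j)^2/4\tau_j},\qquad p(y)=\mathrm{Tr}\,\Gamma M_y^2,\qquad \Gamma_y=\frac{M_y\Gamma M_y}{p(y)} .
$$

The outcome $y$ is a joint eigenvalue $\xi$ of the $X_j$, plus independent Gaussian noise of variances $\tau_j$. Apply Eq. (10) to the pair $(\Gamma_y,y)$ and average with weight $p(y)$. The right side becomes $\sum_j\lambda_j(g_j-\tau_j)$. It remains to bound the mean changes in energy and entropy.

In the eigenbasis of the $X_j$, the averaged measurement multiplies matrix elements by $\exp[-\sum_j(\xi_j-\xi_j')^2/8\tau_j]$. It is thus an average of conjugations by $e^{iK}$, where $K=\sum_j\zeta_jX_j$ and the $\zeta_j$ are independent centered Gaussians of variance $1/4\tau_j$.

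In terms of sites, $K=\sum_i\theta_iX_i$, with $\sum_i\theta_i^2=\sum_j\zeta_j^2$. Each layer spin enters a bounded number of terms of $H_\Theta$, and each such term is quadratic in spin components. The spin commutation relations then give $\|[K,[K,H_\Theta]]\|\le c\sum_j\zeta_j^2$. The first-order term in $K$ averages to zero. By Taylor's formula, the mean energy rises by at most $\sum_jc/8\tau_j$.

For the entropy, note that $\Gamma_y$ has the same spectrum as $\tilde\Gamma_y=\sqrt\Gamma M_y^2\sqrt\Gamma/p(y)$, whose average is $\Gamma$. The mean entropy loss therefore equals the mean relative entropy of $\tilde\Gamma_y$ with respect to $\Gamma$.

Let $\Pi_\xi$ be the joint spectral projections of the $X_j$, and let $p(\xi)=\mathrm{Tr}\,\Gamma\Pi_\xi$. Both $\tilde\Gamma_y$ and $\Gamma$ are mixtures of the states $\sqrt\Gamma\,\Pi_\xi\sqrt\Gamma/p(\xi)$, with weights $p(\xi|y)$ and $p(\xi)$ respectively. By monotonicity of the relative entropy [19], the loss is at most the classical mutual information of $\xi$ and $y$. A Gaussian maximizes the entropy at fixed second moment, so this information is at most $\frac12\sum_j\ln(1+g_j/\tau_j)$. ∎

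In case (i), take $\tau_j=g_j/2$. Let $w_j$ be the positive part of $\lambda_jg_j/2-c/(4g_j)-T$, with $w_j=0$ if $g_j=0$. Applying Eq. (11) to the modes with $w_j>0$ gives $\sum_jw_j\le W$. Solving the quadratic inequality for $g_j$, we find for $\lambda_j>0$

$$
g_j\le\frac{2(w_j+T)}{\lambda_j}+\sqrt{\frac c{2\lambda_j}} .\tag{12}
$$

Every nonzero $\lambda_j$ is at least $16/L^2$. For $\kappa\le4$, the integral of $\lambda^{-1/2}$ over the momenta with $\lambda\le\kappa^2$ is at most $C\kappa$. In $d=3$ the same holds for $\lambda^{-1}$, while in $d=2$ we have $T=0$. Hence any sequence of states with

$$
\limsup_{L\to\infty}\frac{W}{\rho^2L^{d-2}}\le w\tag{13}
$$

satisfies

$$
\limsup_{L\to\infty}\frac1{\rho^2V}\sum_{0<\lambda_j\le\kappa^2}g_j\le C\delta^2,\qquad
\delta^2\equiv w+\kappa\left(\frac T{\rho^2}+\frac{\sqrt{1+t+U}}\rho\right).\tag{14}
$$

A global rotation about $Z$ leaves $W$ unchanged, so the same bound holds for the $Y$ components.

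## VII. Long-range order and superfluidity

We prove Eq. (6) for all sequences of states that satisfy Eq. (13) with $w\le\eta$. By Eq. (9), the canonical states satisfy it with $w=0$.

If no suitable $\eta$ existed, there would be a sequence of counterexamples along which

$$
w\to0,\qquad U/t\to0,\qquad T/(\rho t)\to0,\tag{15}
$$

with $t\to0$ in case (a) and $\rho\to\infty$ in case (b). For each counterexample we keep a subsequence of sizes $L$ that violates Eq. (6). It suffices to show that $N_\alpha/\rho^2-m^2$ and $S(Q)/\rho^2-D^2$ nevertheless tend to zero. In Secs. VII A–C, $L\to\infty$ is always taken first, and $o(1)$ refers to the limit (15).

### A. Variational bound

Choose $h>0$ at which $e$ is differentiable, and put each layer in the equal mixture of its ground states in the field $h$. This state is translation invariant and has $\langle Y\rangle=0$. By concavity, $\langle X\rangle\to-e'(h)$ and $\langle H_\alpha\rangle/V\to e(h)-he'(h)$. As $h\to0^+$, these values tend to $\rho m$ and $e(0)$.

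Rotate the three layers to the directions of a maximizer in Lemma 1, and align each tooth with its mean field. This product state bounds the unconstrained ground-state energy per cell by $3e(0)-2t\rho^2G_m+\frac72U\rho^2$.

The free energy $F_*$ does not exceed that ground-state energy. Also, $\langle H\rangle=F_*+W+T\mathcal S$ and $\mathcal S\le7V\ln(2\rho+1)\le14\rho V$. Since $W/V\to0$ and $U\ge0$, our states obey

$$
\frac1{2t\rho^2V}\Big\langle\sum_\alpha(H_\alpha-E_A)+H_B\Big\rangle\le-G_m+o(1).\tag{16}
$$

Because $\|H_B\|\le Ct\rho^2V$ and $H_\alpha\ge E_A$, it follows that

$$
\langle H_\alpha-E_A\rangle\le Ct\rho^2V .\tag{17}
$$

### B. Reduction to the uniform modes

Each hopping term in $H_B$ has the form $\sum_xX_{\alpha x}X_{sx}=\sum_jX_jX_j'$, or its analog with $Y$. Here $X_j'=\sum_x\varphi_j(x)X_{sx}$, and $\sum_jX_j'^2\le\rho^2V$.

For the long wavelengths, $0<\lambda_j\le\kappa^2$, we use Eq. (14) and the Cauchy-Schwarz inequality. These modes contribute at most $C\delta\rho^2V$ in absolute value.

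For the short wavelengths we use Eq. (10) for an isolated layer at $T=0$. It is then the operator inequality

$$
H_\alpha-E_A\ge\sum_j\lambda_j(2y_jX_j-y_j^2).
$$

The $X_j'$ commute with each other and with the layer. We may therefore substitute $y_j=\pm zX_j'/\lambda_j$ for $\lambda_j>\kappa^2$, and $y_j=0$ otherwise. This gives

$$
H_\alpha-E_A\ge\pm2z\sum_{\lambda_j>\kappa^2}X_jX_j'-\frac{z^2\rho^2V}{\kappa^2}.\tag{18}
$$

With $z=\kappa\sqrt t$ and Eq. (17), these modes contribute at most $C\rho^2V\sqrt t/\kappa$.

In case (a) we choose $\kappa=t^{1/4}$. In case (b) we choose $\kappa=4$, which leaves no short-wavelength modes. In both cases $\delta\to0$, and

$$
\frac1{\rho^2V}\sum_{\lambda_j>0}\langle X_jX_j'\rangle=o(1).\tag{19}
$$

### C. Order parameters

Consider the cell averages

$$
\mu_\alpha=\frac1{\rho V}\sum_x\mathbf A_{\alpha x},\qquad
r_s=\frac1{\rho V}\sum_x\big(\mathbf B_{sx},\,-s_1s_2(-1)^xZ_{sx}\big),\qquad
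u_\alpha=\frac{H_\alpha-E_A}{2t\rho^2V}.\tag{20}
$$

These operators are bounded uniformly in $L$, and their commutators have norm $O(1/V)$. Modulo sequences of vanishing norm, they generate a commutative $C^*$-algebra. Along a subsequence of sizes, their moments thus converge to those of classical random variables. We denote these by the same symbols, and their expectation by $\mathbb E$.

Linear operator inequalities become almost-sure inequalities in this limit. Thus

$$
u_\alpha\ge0,\qquad|\mu_\alpha|\le1,\qquad|r_s|\le1 .\tag{21}
$$

Likewise, the definition of $e(h)$, applied to fields in every planar direction, gives

$$
2t\rho^2u_\alpha\ge h\rho|\mu_\alpha|+e(h)-e(0)\qquad(h>0).\tag{22}
$$

For the ground state of an isolated layer, $u_\alpha=0$, and $h\to0^+$ yields $|\mu_\alpha|\le m$. This is the relation used in Eq. (4).

Returning to the coupled system, we insert Eq. (19) into Eq. (16) and obtain

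$$
\mathbb E\Big[\sum_\alpha u_\alpha+\sum_s\big(|\omega_s|-r_s\cdot\omega_s\big)+G_m-G(\mu)\Big]\le o(1).\tag{23}
$$

To apply Lemma 1 we need $\mathbb E(|\mu_\alpha|-m)_+=o(1)$. In case (b) this follows from $|\mu_\alpha|\le1$ and $m\to1$. In case (a), Eqs. (17) and (22) give

$$
\mathbb E(|\mu_\alpha|-m)_+\le\frac{Ct\rho}h+\left[\frac{e(0)-e(h)}{\rho h}-m\right].
$$

The bracket is nonnegative by concavity. For $h=\sqrt t$, both terms tend to zero.

Let $\mu'$ be obtained from $\mu$ by shortening any vector longer than $m$ to length $m$. Since $G$ is Lipschitz, we may replace $G(\mu)$ by $G(\mu')$ in Eq. (23). The two sums and $G_m-G(\mu')$ are then all nonnegative, so each has mean $o(1)$.

By Lemma 1 and compactness, the distance from $\mu$ to the set

$$
|\mu_\alpha|=m,\qquad\mu_1=\pm\mu_2\perp\mu_0\tag{24}
$$

tends to zero in probability. Furthermore, $|r_s|\le1$ and $|\omega_s|\ge v$ imply

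$$
|\omega_s|-r_s\cdot\omega_s\ge\frac v2\left|r_s-\frac{\omega_s}{|\omega_s|}\right|^2 ,
$$

so $r_s-\omega_s/|\omega_s|$ also tends to zero in probability.

The staggered density is

$$
O=\frac1{\rho V}\sum_x(-1)^xn_x^B=-\sum_ss_1s_2\,(r_s)_3 .
$$

It therefore approaches $-\sum_ss_1s_2\,v/|\omega_s|$, which equals $\pm D$ on the set (24). For $L\to\infty$ we have $N_\alpha=\rho^2\,\mathbb E|\mu_\alpha|^2$ and $S(Q)=\rho^2\,\mathbb E\,O^2$. Since $\mu_\alpha$ and $O$ are bounded, Eq. (6) follows.

### D. Stiffness

We now fix parameters as in the theorem. Let $\Gamma_\Theta$ be a canonical equilibrium state of $H_\Theta$. We first show that it is still condensed when $\Theta$ is small. For any $\Theta'$,

$$
\|H_{\Theta'+\Theta}+H_{\Theta'-\Theta}-2H_{\Theta'}\|\le\chi\equiv C\rho^2\Theta^2L^{d-2}.
$$

Evaluate this in $\Gamma_0$ with $\Theta'=0$, and use $\mathcal F_{-\Theta}\ge F_*$. This gives

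$$
F(\Theta)-F_*\le2[F(0)-F_*]+\chi .
$$

Next evaluate it in $\Gamma_\Theta$ with $\Theta'=\Theta$, and use $\mathcal F_{2\Theta}\ge F_*$. This gives

$$
W(\Gamma_\Theta)\le2[F(\Theta)-F_*]+\chi\le4[F(0)-F_*]+3\chi .
$$

By Eq. (9), $F(0)-F_*=o(L^{d-2})$. Hence $\Gamma_\Theta$ satisfies Eq. (13) with $w=C\Theta^2$, and Eq. (6) applies to it for small $\Theta$.

Since $\Gamma_\Theta$ has a fixed particle number, it is invariant under rotations about $Z$. Its uniform modes thus have $g_\alpha=VN_\alpha/2+O(1)$. We apply Lemma 3 in case (ii), with $\tau_\alpha=L$. The terms $\lambda_\alpha\tau_\alpha$, $c/8\tau_\alpha$ and $T\ln(1+g_\alpha/\tau_\alpha)$ are all $o(L^{d-2})$. Therefore

$$
F(\Theta)-F(0)\ge\tfrac12\Theta^2L^{d-2}\sum_\alpha N_\alpha-o(L^{d-2}),
$$

with $N_\alpha$ evaluated in $\Gamma_\Theta$. This gives Eq. (7) and completes the proof of the theorem. ∎

## VIII. Experimental signature

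The momentum distribution of the $A$ sites, summed over the layers, has macroscopic peaks at $k=0$ and $k=Q$. Their weights approach the ratio $2:1$. Two peaks were also proposed as the signature of the sawtooth supersolid [5]. In Model (1) they are already present for decoupled layers, so the crystal must be identified through $S(Q)$ or by in-situ imaging.

In a single realization, the population of the teeth alternates between even and odd cells with an amplitude close to $\rho D$. This amplitude does not vanish as $t/J\to0$. For $v^2=3m^2$, Eq. (5) gives $D=2\sqrt3\,(7^{-1/2}-11^{-1/2})\simeq0.26$. For hard-core bosons this corresponds to about $\pm0.13$ particles per cell.

## IX. Conclusions

We have proved that frustrated hopping and on-site terms suffice for a supersolid with a true condensate, spontaneous crystalline order and finite stiffness. The phase exists in two and three dimensions, and it survives at finite temperature in three. It occurs for hard-core bosons at half filling and for three-state bosons at unit filling. This confirms, for an explicit lattice, the expectation of Ref. [5] that frustration-induced supersolids extend beyond the sawtooth chain.

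The proof has definite limits. It uses the particle-hole symmetric filling, a finite occupation cutoff with spin-like matrix elements, and a nonzero offset $\Delta$. It gives no numerical value for $\eta$, and it does not decide the phase diagram of the sawtooth chain itself. Extensions to incommensurate fillings and to unconstrained soft-core bosons are not covered.
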